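\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}

\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\0}{\emptyset}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\EXH}{\mathrm{EXH}}
\newcommand{\trN}{\mathrm{tr}(\mathcal{N})}
\newcommand{\Ec}{\mathfrak{E}_{\mathrm{c}}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\one}{\mathbf{1}}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\title{Analytic P-ideals, compact families, and dimension}
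\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin-Nadzieja and Farkas proved that a family of finite sets is precompact iff none of the non-trivial ideals it generates is $F_\sigma$. We strengthen this to a dichotomy for each single ideal: an ideal generated by a family of finite sets is either generated by a compact family and zero-dimensional in its Polish topology, or contains complete Erd\H{o}s space. We show that zero-dimensionality is inherited under Borel reductions, and that for arbitrary non-pathological ideals it is equivalent to representability by an unconditional basis of a space with a bump depending locally on finitely many coordinates. As applications, we answer two questions of Borodulin-Nadzieja and Farkas.
\end{abstract}

\maketitle

\section{Introduction}
A cover $\mc F\subseteq[\om]^{<\om}$ of $\om$ generates a Banach space $X_\mc F$, the completion of $c_{00}$ under the norm $\sup_{F\in\mc F}\sum_{i\in F}|x_i|$. It also generates the \emph{$\mc F$-ideals}
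\[ \mc I_{\mc F,\tau}=\bigg\{A\subseteq\om\colon\sum_{n\in A}\tau_ne_n\text{ converges in }X_\mc F\bigg\},\qquad\tau\in(0,\infty)^\om.\]
The main theorem of Borodulin-Nadzieja and Farkas \cite[Theorem 6.3]{BF} says that $\mc F$ is precompact, i.e.\ $\overline{\mc F}\subseteq[\om]^{<\om}$, iff $X_\mc F$ is $c_0$-saturated, iff $X_\mc F$ does not contain $\ell_1$, iff no non-trivial $\mc F$-ideal is $F_\sigma$. The difficult part is to get the last condition from the first. The theorem is restated in this form in \cite{Zoo}, and we know of no later strengthening; representations in $C(K)$ for countable $K$, with a different notion of summability, are studied in \cite{LOU}.

This theorem concerns all weights $\tau$ at once, and it does not tell whether a given ideal comes from a compact family. For example, it does not decide this for the trace of the null ideal $\trN$, an $\mc F$-ideal which is not $F_\sigma$ (see \cite[Problem 6.5]{BF}).

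\medskip
We show that the right invariant is the dimension of the ideal in its Polish group topology. Our main result, Theorem \ref{main}, says that for \emph{every} cover $\mc F$ and \emph{every} $\tau$ the following are equivalent for $\mc I=\mc I_{\mc F,\tau}$:
\begin{itemize}
\item[(i)] $\mc I$ is generated, with the same weights, by a compact family;
\item[(ii)] $\mc I$ is Borel reducible to an ideal generated by a precompact family;
\item[(iii)] $\mc I$ is represented by an unconditional basic sequence in $C(K)$ for some countable compact $K$;
\item[(iv)] $\mc I$ is zero-dimensional;
\item[(v)] no non-trivial $F_\sigma$ P-ideal embeds in $\mc I$ as a topological space.
\end{itemize}
The theorem of \cite{BF} follows, with a stronger conclusion (Corollary \ref{global}): if $\mc F$ is precompact, then no non-trivial $F_\sigma$ ideal is even Borel reducible to an $\mc F$-ideal.

The dimension of ideals was studied by Tsankov \cite{Ts} and by Dijkstra and van Mill \cite{DvM}; in particular, it is known that non-trivial $F_\sigma$ P-ideals are not zero-dimensional. For a related link between $c_0$ and zero-dimensional subgroups of Banach spaces see \cite{ADG}. We recall what we need in Section \ref{basics}.

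In Section \ref{reductions} we prove that zero-dimensionality passes down along Borel reductions.

In Section \ref{flat} we turn to general Banach spaces. We show that the zero-dimensional non-pathological ideals are exactly those represented by unconditional bases of \emph{locally flat} spaces, a class containing all separable polyhedral spaces. We also characterize local flatness of a space with an unconditional basis in terms of ideals, and prove that every $F_\sigma$ ideal representable in a locally flat space is summable. The last statement was known for $c_0$ (\cite{BFP}) and for $C(K)$ with $K$ countable (\cite[Remark 6.4]{BF}).

Section \ref{compact} contains the main theorem. In Section \ref{applications} we apply it to Problems 4.3 and 6.5 of \cite{BF} (we use the numbering of the arXiv version). Both have negative answers: some tall non-pathological analytic P-ideal is not an $\mc F$-ideal for any $\mc F$, and $\trN$ is not generated by a precompact family.

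\section{Basics of the dimension of ideals}\label{basics}

Ideals contain all finite sets, and $\mc P(\om)$ counts as an ideal. An ideal is \emph{trivial} if it equals $\{A\colon |A\cap X|<\om\}$ for some $X\subseteq\om$. For a lower semicontinuous (lsc) submeasure $\varphi$, finite on singletons, let
\[\Exh(\varphi)=\{A\colon\varphi(A\setminus n)\to0\}\quad\text{and}\quad\Fin(\varphi)=\{A\colon\varphi(A)<\infty\}.\]
By Solecki's theorem \cite{So}, the analytic P-ideals are the ideals $\Exh(\varphi)$, and for $F_\sigma$ P-ideals one can arrange $\Exh(\varphi)=\Fin(\varphi)$. An ideal is \emph{non-pathological} if it is $\Exh(\varphi)$ for a supremum $\varphi$ of measures. We identify a weight $\tau$ with the measure $\tau(A)=\sum_{n\in A}\tau_n$. Thus $\mc I_{\mc F,\tau}=\Exh(\varphi_{\mc F,\tau})$, where $\varphi_{\mc F,\tau}(A)=\sup_{F\in\mc F}\tau(A\cap F)$.

The ideal $\mc I=\Exh(\varphi)$ is a Polish group under $\triangle$. The sets $\{A\in\mc I\colon\varphi(A)<\eps,\ A\cap n=\0\}$ form a base at $\0$, and the topology does not depend on $\varphi$ (see \cite{So}). Adding a finite measure, we may assume that $\varphi$ is \emph{positive}, that is, $\varphi(\{n\})>0$ for all $n$. Then $\varphi(A\triangle B)$ is a compatible metric. Notice that $A\cap n\to A$ for $A\in\mc I$.

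Topological notions inside an ideal always refer to this topology, while ``$F_\sigma$ ideal'' and ``compact family'' refer to $2^\om$. By homogeneity, $\mc I$ is zero-dimensional iff for every $\eps>0$ there is a clopen $U\ni\0$ on which $\varphi\leq\eps$.

\begin{fact}\label{easy}
Let $\mc I=\Exh(\varphi)$.
\begin{itemize}
\item[(a)] If $\varphi$ takes countably many values on $\mc I$, then $\mc I$ is zero-dimensional.
\item[(b)] If $H\subseteq\mc I$ is hereditary and $U$ is clopen in $H$, then so is the hereditary set $U^\flat=\{A\in H\colon\mc P(A)\subseteq U\}$.
\item[(c)] Let $\varphi$ be positive, $U\subseteq\mc I$ clopen, and $A\in\mc I$. There are $\de>0$ and $N$ such that $B\in U\leftrightarrow B\cap n\in U$ whenever $B\in\mc I$, $\varphi(B\setminus A)<\de$, and $n\geq N$.
\end{itemize}
\end{fact}
\begin{proof}
(a) holds because $\varphi$ is continuous on $\mc I$.

The map $\mc I\times2^\om\to\mc I$, $(A,B)\mapsto A\cap B$, is continuous. So $H\setminus U^\flat$ is the projection of a clopen subset of $H\times2^\om$ along a compact factor, which gives (b).

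It also follows that $\mc P(A)$ is compact in $\mc I$. Hence for some $\de>0$ the indicator of $U$ is constant on the $2\de$-ball around each subset of $A$. Take $N$ with $\varphi(A\setminus N)<\de$. In (c), both $B$ and $B\cap n$ lie in the $2\de$-ball around $B\cap A$.
\end{proof}

A space is \emph{cohesive} if every point has a neighbourhood containing no non-empty clopen subset of the space. Let $\Ec$ denote complete Erd\H{o}s space. We use two results of Dijkstra and van Mill \cite{DvM}, and only for statements about copies of $\Ec$ or of other ideals. First, a non-empty cohesive separable metric space is homeomorphic to $\Ec$ if it has a coarser zero-dimensional separable metrizable topology $\mc W$ such that every point has a base of $\mc W$-compact neighbourhoods. Second, an $F_\sigma$ P-ideal is homeomorphic to $\Ec$ unless it is zero-dimensional.

The next lemma is the classical argument of Erd\H{o}s \cite{Er}, run along a tree. We write $s<t$ if all elements of $s$ are below all elements of $t$. A \emph{tree} is a non-empty $T\subseteq[\om]^{<\om}$ closed under initial segments, and $[T]=\{A\colon\forall n\ A\cap n\in T\}$.

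\begin{lem}\label{erdos}
Let $\varphi$ be a positive lsc submeasure, $r>0$, and $T$ a tree such that
\begin{itemize}
\item[(E1)] if $s\in T$, $\varphi(s)\leq r$, and $\de>0$, then there is $t>s$ with $s\cup t\in T$, $\varphi(s\cup t)>r$, and $\varphi(\{i\})<\de$ for all $i\in t$;
\item[(E2)] if $A\in[T]$ and $\varphi(A)\leq r$, then $A\in\Exh(\varphi)$.
\end{itemize}
Then the subspace $Z=\{A\in[T]\colon\varphi(A)<r\}$ of $\Exh(\varphi)$ has no non-empty clopen subset on which $\sup\varphi<r$. In particular, $Z$ is not zero-dimensional. Moreover, $Z$ is homeomorphic to $\Ec$.
\end{lem}
\begin{proof}
Suppose that $U\neq\0$ is clopen in $Z$ and $\varphi\leq r'<r$ on $U$. As $U$ is open, it contains a finite set $s_0$. Given a finite $s_n\in U$, apply (E1) with $\de=\min\{2^{-n},r-r'\}$, and add the points of $t$ to $s_n$ in increasing order until the set leaves $U$. Let $s_{n+1}$ be the last set before this happens and $i_n$ the next point. Then $s_{n+1}\in U$ and $s_{n+1}\cup\{i_n\}\in Z\setminus U$.

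The set $A=\bigcup_ns_n$ belongs to $[T]$ and $\varphi(A)\leq r'$, so $A\in Z\subseteq\Exh(\varphi)$. Both $s_{n+1}$ and $s_{n+1}\cup\{i_n\}$ converge to $A$, a contradiction.

Thus $Z$ is cohesive. For $A\in Z$, the sets $\{B\in[T]\colon\varphi(A\triangle B)\leq\eta\}$, where $0<\eta<r-\varphi(A)$, form a neighbourhood base at $A$ in $Z$. They are closed in $2^\om$, so the characterization of $\Ec$ applies.
\end{proof}

\begin{exa}\label{fsigma} \emph{Non-trivial $F_\sigma$ P-ideals are not zero-dimensional.}
Let $\mc I=\Exh(\varphi)=\Fin(\varphi)$ and $S_\de=\{n\colon\varphi(\{n\})<\de\}$. If $S_\de\in\mc I$, then $\mc I=\{A\colon|A\setminus S_\de|<\om\}$ is trivial. Otherwise $\varphi(S_\de)=\infty$ for every $\de>0$, and the lemma applies to $T=[\om]^{<\om}$ and any $r$.
\end{exa}

\begin{exa}\label{trn} \emph{The trace of the null ideal is not zero-dimensional.}
Recall that $\trN=\mc I_{\mc A,\tau}$, where $\mc A$ is the family of finite antichains in $2^{<\om}$ and $\tau_v=2^{-|v|}$. Enumerate $2^{<\om}$ level by level, and take $T=\mc A$ and $r=1/2$. A finite antichain can be completed to one of weight $1$ by nodes from any sufficiently high level, which gives (E1). Every antichain has finite weight, which gives (E2).
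\end{exa}

\section{Reducing ideals to zero-dimensional ones}\label{reductions}

We write $\mc J\leq_B\mc I$ if there is a Borel $f\colon2^\om\to2^\om$ such that $x\triangle y\in\mc J\leftrightarrow f(x)\triangle f(y)\in\mc I$. The first half of the following proof is the standard method of stabilizers (see \cite{Fa,Fa2}).

\begin{thm}\label{borel}
Let $\mc J\leq_B\mc I$ be analytic P-ideals. If $\mc I$ is zero-dimensional, then so is $\mc J$.
\end{thm}
\begin{proof}
Let $\mc I=\Exh(\varphi)$ and $\mc J=\Exh(\psi)$ with $\varphi,\psi$ positive, and let $f$ be a reduction. For finite $a$ and $m\in\om$, the function $d_{a,m}(x)=\varphi((f(x)\triangle f(x\triangle a))\setminus m)$ is Borel, and it tends to $0$ pointwise as $m\to\infty$. Fix a dense $G_\de$ set $G\subseteq2^\om$, invariant under finite changes, on which $f$ and all $d_{a,m}$ are continuous. Write $G=\bigcap_kO_k$ with $O_k$ open and decreasing.

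We choose $0=n_0<n_1<\cdots$, $m_0<m_1<\cdots$, and $u_k\subseteq\Delta_k=[n_k,n_{k+1})$ so that every $x$ with $x\cap\Delta_k=u_k$ lies in $O_k$, and so that for all $x,y\in G$ with $x\cap\Delta_k=y\cap\Delta_k=u_k$:
\begin{itemize}
\item[(a)] if $x\cap n_k=y\cap n_k$, then $f(x)\cap m_k=f(y)\cap m_k$;
\item[(b)] if $x\setminus n_k=y\setminus n_k$, then $\varphi((f(x)\triangle f(y))\setminus m_k)<2^{-k}$.
\end{itemize}
Given $n_k$, pick $z\in G$ disjoint from $n_k$, and then a large $m_k$ with $d_{a,m_k}(b\cup z)<2^{-k}$ for all $a,b\subseteq n_k$. By continuity at the finitely many points $b\cup z$, the set $u_k=z\cap\Delta_k$ works once $n_{k+1}$ is large enough.

Fix a parity. Let $D$ be the union of the $\Delta_k$ with $k$ of this parity, and let $u$ be the union of the remaining $u_k$. The ideal $\mc J$ is the topological product of its restrictions to $D$ and $\om\setminus D$. So it suffices to show that $\mc J\rest D$ is zero-dimensional.

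For $A\subseteq D$ we have $A\cup u\in G$. Put $g(A)=f(A\cup u)\triangle f(u)$ and
\[ h(A)=\bigcup_k g(A\cap\Delta_k)\cap[m_{k-1},m_{k+1}),\]
where $k$ has the fixed parity and $m_{-1}=0$. By (a) at $k+1$, the sets $g(A)$ and $g(A\cap n_{k+1})$ agree below $m_{k+1}$. By (b) at $k-1$, the sets $g(A\cap n_{k+1})$ and $g(A\cap\Delta_k)$ differ from $m_{k-1}$ on by a set of submeasure less than $2^{1-k}$ (for $k=0$ they coincide). Hence $g(A)\triangle h(A)\in\mc I$, and so $A\in\mc J$ iff $h(A)\in\mc I$. Also $g(\0)=\0$, so $h$ sends sets which meet no common $\Delta_k$ to disjoint sets, and it preserves their unions.

\begin{claim}
For every $\eps>0$ there are $\de>0$ and $k$ such that for all $A\subseteq D\setminus n_k$,
\[\psi(A)<\de\rightarrow\varphi(h(A))\leq\eps\quad\text{and}\quad\varphi(h(A))<\de\rightarrow\psi(A)\leq\eps.\]
\end{claim}
\begin{proof}[Proof of the claim]
Suppose that the first implication fails for all $\de$ and $k$. By lower semicontinuity there are finite $A_j\subseteq D$, no two meeting the same $\Delta_k$, with $\psi(A_j)<2^{-j}$ and $\varphi(h(A_j))>\eps$. Then $A=\bigcup_jA_j\in\mc J$ but $h(A)=\bigcup_jh(A_j)\notin\mc I$, a contradiction. If the second always fails, the same construction gives $A\notin\mc J$ with $h(A)\in\mc I$. Each implication survives decreasing $\de$ and increasing $k$, so we can have both.
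\end{proof}

The map $h\colon\mc J\rest D\to\mc I$ is continuous. Indeed, given $A$ and $\eps$, take $\de,k$ from the claim with $\psi(A\setminus n_k)<\de$. If $B$ is close to $A$, then $B\cap n_k=A\cap n_k$ and $\psi(B\setminus n_k)<\de$, whence $\varphi(h(A)\triangle h(B))\leq2\eps$.

Finally, given $\eps$, take $\de,k$ from the claim and a clopen $U\ni\0$ in $\mc I$ on which $\varphi<\de$. Then $\{A\in\mc J\rest D\colon A\cap n_k=\0,\ h(A)\in U\}$ is a clopen neighbourhood of $\0$ on which $\psi\leq\eps$.
\end{proof}

\begin{cor}\label{nofsigma}
An $F_\sigma$ ideal which is Borel reducible to a zero-dimensional analytic P-ideal is trivial.
\end{cor}
\begin{proof}
If an analytic ideal is not a P-ideal, then the relation $E_1$ is Borel reducible to equality modulo this ideal (\cite{So}). But $E_1$ is not Borel reducible to the orbit relation of a Polish group action (\cite{KL}). So our ideal is a P-ideal, and Theorem \ref{borel} and Example \ref{fsigma} apply.
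\end{proof}

For the density zero ideal, non-reducibility results of this kind go back to Hjorth \cite{Hj} and Farah \cite{Fa2}.

\section{Representing ideals in locally flat spaces}\label{flat}

A sequence $(x_n)$ in a Banach space \emph{represents} the ideal $\mc I$ of all $A$ for which $x_A=\sum_{n\in A}x_n$ converges unconditionally. This ideal is non-pathological and equals $\Exh(\varphi)$ for
\begin{equation}\label{phi}
\varphi(A)=\sup\{\|x_F\|\colon F\in[A]^{<\om}\}
\end{equation}
(see \cite{BFP}). The map $A\mapsto x_A$ is continuous on $\mc I$. The sequence is \emph{perfectly bounded} if $\varphi(\om)<\infty$.

Following \cite{BF}, an extended norm $\Phi\colon\mbb R^\om\to[0,\infty]$ is \emph{nice} if it is finite on $c_{00}$, monotone in $|x|$, and satisfies $\Phi(x)=\lim_n\Phi(P_nx)$. Here $P_n$ is the projection onto the first $n$ coordinates. Then $\EXH(\Phi)=\{x\colon\Phi(x-P_nx)\to0\}$ is a Banach space with $1$-unconditional basis $(e_n)$. Every positive submeasure which is a supremum of measures has the form $A\mapsto\Phi(\one_A)$ for a nice $\Phi$ (see \cite[Propositions 5.1 and 5.3]{BF}).

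A function $b\colon X\to\mbb R$ \emph{depends locally on finitely many coordinates} (is LFC) if every point has a neighbourhood on which $b$ is a function of finitely many members of $X^*$. A \emph{bump} is a non-zero function with bounded support; continuity is not required. We call $X$ \emph{locally flat} if it has an LFC bump (see \cite{PWZ,Jo}). This property passes to closed subspaces and isomorphic copies.

Separable polyhedral spaces are locally flat, by a theorem of Fonf \cite{Fo}. For $C(K)$ with $K=\{t_j\colon j\in\om\}$ compact, this is easy to see directly. The equivalent norm $\sup_j(1+2^{-j})|x(t_j)|$ exceeds $\|x\|_\infty$ for $x\neq0$, so near such an $x$ it is a maximum of finitely many terms. Composing it with a cut-off function gives an LFC bump.

The perturbation in the next proof is a non-linear relative of a device used by H\'ajek and Johanis \cite{HJ1,HJ2} to adapt a basis to an LFC function.

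\begin{lem}\label{gamma}
For every separable locally flat $X$ there is a countable $\Gamma\subseteq X^*$ with the following property. Let $(x_n)$ represent $\mc I$ in $X$, let $\varphi$ be as in \eqref{phi}, and put $H=\{A\in\mc I\colon\varphi(A)<1\}$. If for each $f\in\Gamma$ the function $A\mapsto f(x_A)$ on $H$ is a uniform limit of locally constant functions, then $\mc I$ is zero-dimensional. In particular, this holds if $\sum_n|f(x_n)|<\infty$ for all $f\in\Gamma$.
\end{lem}
\begin{proof}
Fix an LFC bump $b$ with $b(0)\neq0$. By the Lindel\"of property, countably many functionals witness that $b$ is LFC at all points. Let $\Gamma=\{f_0,f_1,\dots\}$ be a maximal linearly independent set of them. Choose $y_j\in X$ with $f_j(y_j)=1$ and $f_i(y_j)=0$ for $i<j$. Fix $\eps\in(0,1/2)$. Dilating $b$, which does not affect $\Gamma$, we may assume that $b$ vanishes outside the $\eps$-ball.

Let $\mc L$ be the linear space of uniform limits of locally constant real functions on $H$. We define continuous $S_j\colon H\to X$ with $S_j(\0)=0$ and $f_i\circ S_j\in\mc L$ for all $i$. Put $S_0(A)=x_A$. Given $S_j$, choose a locally constant $g_j$ with $g_j(\0)=0$ and $|g_j-f_j\circ S_j|\leq\eps2^{-j-1}/\|y_j\|$, and put
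\[ S_{j+1}=S_j+(g_j-f_j\circ S_j)\,y_j.\]
The uniform limit $S$ of these maps (the last map, if $\Gamma$ is finite) is continuous. It satisfies $S(\0)=0$, $\|S(A)-x_A\|\leq\eps$, and $f_j\circ S=g_j$ for all $j$. Hence $b\circ S$ is locally constant.

So $U=\{A\in H\colon b(S(A))\neq0\}$ is clopen in $H$ and contains $\0$, and $\|x_A\|\leq2\eps$ on $U$. By Fact \ref{easy}(b), $U^\flat$ is clopen in $H$, and $\varphi\leq2\eps<1$ on it. Therefore $U^\flat$ is a clopen neighbourhood of $\0$ in $\mc I$.

For the last statement, approximate $f(x_A)$ by $f(x_{A\cap n})$.
\end{proof}

In particular, locally flat spaces do not contain $\ell_1$, as is known from \cite{PWZ}. Indeed, suppose that $\ell_1$ is locally flat, and take successive normalized blocks $z_n$ such that the first $n$ members of $\Gamma$ vanish at $z_n$. Then $(z_n/(n+1))$ represents a non-trivial summable ideal, and the lemma contradicts Example \ref{fsigma}. By James's theorem, unconditional basic sequences in locally flat spaces are therefore shrinking.

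\begin{thm}\label{inflat}
Let $X$ be locally flat.
\begin{itemize}
\item[(a)] Every ideal represented in $X$ by an unconditional basic sequence, or by a perfectly bounded sequence, is zero-dimensional.
\item[(b)] Every $F_\sigma$ ideal representable in $X$ is summable.
\end{itemize}
\end{thm}
\begin{proof}
Let $(x_n)$ represent $\mc I$. We may assume that its span is dense in $X$. Take $\Gamma$ from Lemma \ref{gamma}.

(a) If $(x_n)$ is perfectly bounded, then $\sum_n|f(x_n)|<\infty$ for all $f\in X^*$. If it is unconditional basic, then it is shrinking, so $f(x_{A\cap n})\to f(x_A)$ uniformly on $H$. In both cases the lemma applies.

(b) Write $\mc I=\Exh(\psi)=\Fin(\psi)$. Let $(\nu_j)$ list the measures
\[ A\mapsto\sum_{n\in A}|f(x_n)|\ \ (f\in\Gamma)\quad\text{and}\quad A\mapsto|\{n\in A\colon\psi(\{n\})\geq1/k\}|\ \ (k\geq1).\]
They are finite on $\mc I$. Suppose that $\mc I$ is not summable. Then for each $j$ the measure $\nu_0+\dots+\nu_j$ is finite on some set outside $\mc I$. So there are finite sets $B_0<B_1<\cdots$ with $\psi(B_j)>1$ and $(\nu_0+\dots+\nu_j)(B_j)<2^{-j}$. Every $\nu_j$ is finite on $B=\bigcup_jB_j\notin\mc I$. Thus $\mc I\rest B$ is a proper tall $F_\sigma$ P-ideal, and it is zero-dimensional by the lemma applied to $(x_n)_{n\in B}$. This contradicts Example \ref{fsigma}.
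\end{proof}

Part (a) has a converse for ideals and a converse for spaces. We begin with ideals.

\begin{thm}\label{nonpath}
For an ideal $\mc I$ the following are equivalent:
\begin{itemize}
\item[(1)] $\mc I$ is a zero-dimensional non-pathological analytic P-ideal.
\item[(2)] $\mc I$ is represented by an unconditional basis of a Banach space with a $C^\infty$ LFC bump.
\item[(3)] $\mc I$ is represented by an unconditional basic sequence in a locally flat space.
\end{itemize}
\end{thm}
\begin{proof}
(2)$\to$(3) is clear, and (3)$\to$(1) follows from Theorem \ref{inflat}(a).

\smallskip
(1)$\to$(2): Let $\mc I=\Exh(\varphi)$, where $\varphi(A)=\Phi(\one_A)$ for a nice $\Phi$. By Fact \ref{easy}(b), we can choose $\eps_k>0$ with $\eps_{k+1}\leq\eps_k/2$, and hereditary clopen sets $U_k$, such that
\[\{A\in\mc I\colon\varphi(A)\leq\eps_{k+1}\}\subseteq U_k\subseteq\{A\in\mc I\colon\varphi(A)\leq\eps_k\}.\]
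The set
\[ C=\big\{x\in\mbb R^\om\colon\Phi((|x|-k)^+)\leq\eps_k\text{ for all }k\geq1\big\}\]
is convex, solid, closed in $\mbb R^\om$, and bounded in each coordinate, and it contains $[-1,1]^\om$. So it is the closed unit ball of a nice extended norm $\Psi\leq\|\cdot\|_\infty$. Let $Y=\EXH(\Psi)$ and $L_t(x)=\{n\colon|x_n|>t\}$. For $k\geq1$ we have
\[\one_{L_{k+1}(x)}\leq(|x|-k)^+\leq\sum_{j\geq k}\one_{L_j(x)},\]
and this gives:
\begin{itemize}
\item[(i)] if $\Psi(x)\leq1/m$ and $mt\geq k+1\geq 2$, then $\varphi(L_t(x))\leq\eps_k$;
\item[(ii)] if $\varphi(L_j(x))\leq\eps_{j+1}$ for all $j\geq1$, then $x\in C$.
\end{itemize}
In particular, $\Psi(\one_A)\leq1/(2k+2)$ implies $\varphi(A)\leq\eps_k$, and $\varphi(A)\leq\eps_k$ implies $\Psi(\one_A)\leq1/k$. Hence $(e_n)$ represents $\mc I$ in $Y$, and $L_t(x)\in\mc I$ for all $x\in Y$ and $t>0$. Define
\[ W=\{x\in Y\colon L_k(x)\in U_{k+1}\text{ for all }k\geq1\}.\]
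This set is solid, and it is bounded by (ii).

\begin{claim}
Every $x\in Y$ has a neighbourhood $O$ and an $N$ such that $y\in W\leftrightarrow P_ny\in W$ for all $y\in O$ and $n\geq N$.
\end{claim}
\begin{proof}[Proof of the claim]
Choose $M$ with $\Psi(x-P_Mx)<1/8$. If $\Psi(y-x)<1/8$, then $z=y-P_My$ satisfies $\Psi(z)\leq1/4$. By (i), $\varphi(L_k(z))\leq\eps_{k+2}$, so $L_k(z)\in U_{k+1}$ for all $k\geq1$. The first $M$ coordinates of these $y$ are bounded by some $K\geq 1$. For $k\geq K$ we thus have $L_k(y)=L_k(z)\in U_{k+1}$, and by heredity also $L_k(P_ny)\in U_{k+1}$.

For $1\leq k<K$, put $A=L_{1/2}(x)$. Then $L_k(y)\setminus A\subseteq L_{1/2}(y-x)$, and by (i) the submeasure of this set tends to $0$ as $y\to x$. Since $L_k(P_ny)=L_k(y)\cap n$, it remains to apply Fact \ref{easy}(c) to $A$ and each of $U_2,\dots,U_K$.
\end{proof}

So $\one_W$ is an LFC bump, and we smooth it by convolution (compare \cite{HJ1}). Let $\xi=(\xi_n)$ have independent coordinates with $C^\infty$ densities supported in $[-2^{-n},2^{-n}]$. It takes values in the norm compact set $Q=\prod_n[-2^{-n},2^{-n}]\subseteq W$. Put $b(y)=\mbb P(y+\xi\in W)$. Then $b(0)=1$ and $b$ has bounded support.

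Given $x$, cover $x+Q$ by finitely many neighbourhoods from the claim. For some $N$ and all $y$ near $x$ we get $b(y)=\mbb P(P_Ny+P_N\xi\in W)$. As a function of $P_Ny$, this is the convolution of the indicator of a Borel subset of $\mbb R^N$ with a compactly supported $C^\infty$ function. So $b$ is $C^\infty$ and LFC.
\end{proof}

The converse for spaces is a version of the theorem of \cite{BF} for arbitrary unconditional bases.

\begin{thm}\label{spaces}
Let $\Phi$ be a nice extended norm. Then $X=\EXH(\Phi)$ is locally flat iff all ideals represented in $X$ by sequences of the form $x_k=\sigma_{\pi(k)}e_{\pi(k)}$, where $\sigma\in(0,\infty)^\om$ and $\pi\colon\om\to\om$ is finite-to-one, are zero-dimensional.
\end{thm}
\begin{proof}
If $X$ is locally flat, then $(e_n)$ is shrinking. So for $f\in X^*$ the locally constant functions $A\mapsto f(P_nx_A)$ converge to $f(x_A)$ uniformly on $H$, and Lemma \ref{gamma} applies.

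Conversely, choose $\sigma_n>0$ with $\Phi(\sigma_ne_n)=2^{-n}$. Split $\om$ into consecutive intervals $\Delta_n$ of length $2^{n+1}$, and let $x_k=\sigma_ne_n$ for $k\in\Delta_n$. Let $\mc I$ be the represented ideal, let $\varphi$ be as in \eqref{phi}, and let $U\ni\0$ be a clopen set on which $\varphi\leq1$.

For $y\in X$, let $R(y)$ consist of the first $\min\{\lfloor|y_n|/\sigma_n\rfloor,|\Delta_n|\}$ points of each $\Delta_n$. Then $R(y)\in\mc I$. Put $W=\{y\colon R(y)\in U\}$, so that $0\in W$. If $y\in W$, then $R(y)$ contains no $\Delta_n$, because $\varphi(\Delta_n)=2$. Hence $|y|\leq x_{R(y)}+\sigma$ and $\Phi(y)\leq3$.

Given $z\in X$, the set $A=R(|z|+\sigma)$ satisfies $\varphi(R(y)\setminus A)\leq\Phi(y-z)$ for all $y\in X$. By Fact \ref{easy}(c), there is $N$ such that $y\in W\leftrightarrow P_Ny\in W$ for all $y$ near $z$. So $\one_W$ is an LFC bump.
\end{proof}

\begin{prob}
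Can ``locally flat'' be replaced by ``polyhedral'' in Theorem \ref{nonpath}?
\end{prob}
The answer is positive if separable spaces with smooth LFC bumps are isomorphically polyhedral, a question discussed in \cite{HJ2}.

\section{Ideals generated by compact families}\label{compact}

The hereditary closure $\mc F^\downarrow$ generates the same space and the same ideals as $\mc F$. A hereditary family of finite sets is compact iff there is no infinite set all of whose finite subsets belong to it, and $\mc F$ is precompact iff $\mc F^\downarrow$ is compact. We will use two operations on compact hereditary families:
\begin{itemize}
\item[(C1)] If $\mc G_k\subseteq\mc P(\om\setminus n_k)$ are compact and hereditary and $n_k\to\infty$, then so is $\bigcup_k\mc G_k$. Indeed, each point belongs to members of only finitely many $\mc G_k$.
\item[(C2)] If $\mc G$ is compact and hereditary, then so is $\{L\cup G\colon|L|\leq m,\ G\in\mc G\}$.
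\end{itemize}
For compact $\mc G$, the space $X_\mc G$ embeds isometrically in $C(K_\mc G)$, where $K_\mc G=\{y\in\{-1,0,1\}^\om\colon\mathrm{supp}(y)\in\mc G\}$ is countable and compact (see \cite[Section 6]{BF}).

\begin{prop}\label{values}
If $\mc G$ is a precompact cover, then $\varphi_{\mc G,\sigma}$ takes countably many values on $\mc I_{\mc G,\sigma}$. In particular, $\mc G$-ideals are zero-dimensional.
\end{prop}
\begin{proof}
We may assume that $\mc G$ is compact. For $A\in\mc I_{\mc G,\sigma}$, the function $G\mapsto\sigma(A\cap G)$ on $\mc G$ is the uniform limit of the continuous functions $G\mapsto\sigma(A\cap G\cap n)$. So it attains its supremum, and $\varphi_{\mc G,\sigma}(A)$ is the weight of a finite set.
\end{proof}

Together with Example \ref{fsigma}, this already proves the difficult implication of \cite[Theorem 6.3]{BF}. The main point of the next theorem is that dimension is the only obstruction.

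\begin{thm}\label{main}
Let $\mc F\subseteq[\om]^{<\om}$ be a cover of $\om$, $\tau\in(0,\infty)^\om$, and $\mc I=\mc I_{\mc F,\tau}$. The following are equivalent:
\begin{itemize}
\item[(1)] $\mc I=\mc I_{\mc G,\tau}$ for a compact hereditary cover $\mc G\subseteq\mc F^\downarrow$.
\item[(2)] $\mc I\leq_B\mc I_{\mc G,\sigma}$ for some precompact cover $\mc G$ and some $\sigma$.
\item[(3)] $\mc I$ is represented by an unconditional basic sequence in $C(K)$ for some countable compact $K$.
\item[(4)] $\mc I$ is represented by an unconditional basic sequence in a locally flat space.
\item[(5)] $\mc I$ is zero-dimensional.
\item[(6)] No non-trivial $F_\sigma$ P-ideal is homeomorphic to a subspace of $\mc I$; equivalently, $\mc I$ contains no copy of $\Ec$.
\end{itemize}
\end{thm}
\begin{proof}
(1)$\to$(2) and (3)$\to$(4) are clear. For (1)$\to$(3), take the image of $(\tau_ne_n)$ in $C(K_\mc G)$.

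\smallskip
(2)$\to$(5): Apply Proposition \ref{values} and Theorem \ref{borel}.

\smallskip
(4)$\to$(5): See Theorem \ref{inflat}(a).

\smallskip
(5)$\to$(6): By Example \ref{fsigma}, non-trivial $F_\sigma$ P-ideals are not zero-dimensional, and so they are homeomorphic to $\Ec$.

\smallskip
(5)$\to$(1) and (6)$\to$(1): Assume that $\mc F$ is hereditary, and write $\varphi=\varphi_{\mc F,\tau}$. For a non-empty $\mc A\subseteq[\om]^{<\om}$ define a measure of non-compactness by
\[\rho(\mc A)=\inf_{\mc G}\ \sup_{E\in\mc A}\ \min_{G\in\mc G}\ \tau(E\setminus G),\]
where $\mc G$ ranges over the non-empty compact hereditary families of finite sets. By heredity, we can always take $G\subseteq E$. Let $\mc E=\{F\in\mc F\colon\tau(F)\leq1\}$.

\begin{claim}
If $\rho(\mc E)=0$, then (1) holds.
\end{claim}
\begin{proof}[Proof of the claim]
Let $\mc G_k$ witness that $\rho(\mc E)<2^{-k}$. By (C1),
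\[\mc G=[\om]^{\leq1}\cup\bigcup_k\{G\in\mc G_k\cap\mc F\colon G\cap k=\0\}\]
is a compact hereditary cover contained in $\mc F$. In particular, $\mc I\subseteq\mc I_{\mc G,\tau}$.

Let $A\notin\mc I$, and fix $\eps\in(0,1/2)$ with $\varphi(A\setminus k)>\eps$ for all $k$. Given $k$, take a $\subseteq$-minimal $F\in\mc F$ with $F\subseteq A\setminus k$ and $\tau(F)>\eps$. If $F$ is a singleton, then $F\in\mc G$. Otherwise $\tau(F)\leq2\eps$ by minimality, so $F\in\mc E$, and some $G\subseteq F$ from $\mc G_k$ has $\tau(G)>\eps-2^{-k}$. This $G$ belongs to $\mc G$. In both cases $\varphi_{\mc G,\tau}(A\setminus k)>\eps-2^{-k}$, and so $A\notin\mc I_{\mc G,\tau}$.
\end{proof}

Now assume that $\rho(\mc E)>r>0$. We will show that both (5) and (6) fail. For $s\in\mc E$ put
\[\mc E_s=\{t\colon s<t,\ s\cup t\in\mc E\}\quad\text{and}\quad w(s)=\tau(s)+\rho(\mc E_s).\]
Let $T$ consist of those $s\in\mc E$ such that $w(v)>r$ for every initial segment $v$ of $s$, including $s$ itself. As $w(\0)=\rho(\mc E)>r$, this is a tree. On $[T]$ we have $\varphi=\tau\leq1$, and sets of finite weight belong to $\mc I$. So (E2) holds.

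\begin{claim}
$T$ satisfies (E1).
\end{claim}
\begin{proof}[Proof of the claim]
Suppose that (E1) fails for $s$ and $\de$, and fix $\eta>0$. Call $v\in\mc E$ \emph{bad} if $w(v)\leq r$. A bad $v$ is non-empty, and $\rho(\mc E_v)<r-\tau(v)+\eta$. Choose a family $\mc G_v$ witnessing this inequality. We may assume that all its members lie above $\max v$. Only finitely many sets have a given maximum, so by (C1) the family
\[\mc H=\{\0\}\cup\bigcup\{\mc G_v\colon v\text{ is bad}\}\]
is compact and hereditary. By (C2), so is $\mc G=\{L\cup H\colon|L|\leq1/\de,\ H\in\mc H\}$.

Take any $E\in\mc E_s$. The set $L=\{i\in E\colon\tau_i\geq\de\}$ has at most $1/\de$ elements. Put $t=E\setminus L\in\mc E_s$.

If $s\cup t\in T$, then the failure of (E1) gives $\tau(s\cup t)\leq r$, that is, $\tau(E\setminus L)\leq r-\tau(s)$.

If $s\cup t\notin T$, then $v=s\cup u$ is bad for some initial segment $u$ of $t$. Since $t\setminus u\in\mc E_v$, there is $H\in\mc G_v$ such that
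\[\tau(E\setminus(L\cup H))\leq\tau(u)+\big(r-\tau(v)+\eta\big)=r-\tau(s)+\eta.\]

Thus $\mc G$ shows that $\rho(\mc E_s)\leq r-\tau(s)+\eta$. As $\eta$ was arbitrary, $w(s)\leq r$, contradicting $s\in T$.
\end{proof}

By Lemma \ref{erdos}, $\mc I$ is not zero-dimensional and contains a copy of $\Ec$.
\end{proof}

Letting $\tau$ vary, we obtain a stronger form of \cite[Theorem 6.3]{BF}.

\begin{cor}\label{global}
For a cover $\mc F\subseteq[\om]^{<\om}$ of $\om$ the following are equivalent:
\begin{itemize}
\item[(1)] $\mc F$ is precompact.
\item[(2)] $X_\mc F$ is locally flat.
\item[(3)] All $\mc F$-ideals are zero-dimensional.
\item[(4)] No non-trivial $F_\sigma$ ideal is Borel reducible to an ideal represented by an unconditional basic sequence in $X_\mc F$.
\item[(5)] No non-trivial $\mc F$-ideal is $F_\sigma$.
\end{itemize}
\end{cor}
\begin{proof}
(1)$\to$(2) follows from the embedding in $C(K_{\mc F^\downarrow})$. Theorem \ref{inflat}(a) and Corollary \ref{nofsigma} give (2)$\to$(3) and (2)$\to$(4), and each of (3), (4) implies (5).

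(5)$\to$(1), as in \cite{BF}: If (1) fails, then some infinite $A$ has all its finite subsets in $\mc F^\downarrow$. Choose $\tau$ with $\tau_n\to0$, $\tau(A)=\infty$, and $\tau(\om\setminus A)<\infty$. Then $\mc I_{\mc F,\tau}$ is a proper tall summable ideal.
\end{proof}

The two geometric conditions of \cite{BF} can be added to this list. Locally flat spaces are $c_0$-saturated (\cite{PWZ}), while for $A$ as above $(e_n)_{n\in A}$ spans $\ell_1$.

\section{Applications to two problems}\label{applications}

We first answer \cite[Problem 6.5]{BF}. The second statement below was known for $c_0$ (see \cite{BFP}).

\begin{cor}
The ideal $\trN$ is not a $\mc G$-ideal for any precompact $\mc G$, nor is it Borel reducible to such an ideal. It is not representable, by any sequence, in a locally flat space.
\end{cor}
\begin{proof}
The first statement follows from Example \ref{trn} and Theorem \ref{main}. For the second, recall that $\trN$ is totally bounded: every lsc $\varphi$ with $\trN=\Exh(\varphi)$ is finite on the whole underlying set (see \cite{HH}). So every sequence representing $\trN$ is perfectly bounded, and Theorem \ref{inflat}(a) applies.
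\end{proof}

For the other problem we need a sharper form of the version of Pt\'ak's Lemma in \cite[Theorem 7.2]{BF}, which bounds only the ratio $\mu(G)/\mu(E)$.

\begin{prop}\label{ptak}
Let $\mu\in(0,\infty)^\om$ satisfy $\mu_n\to0$ and $\mu(\om)=\infty$, and let $\mc G$ be a compact hereditary cover of $\om$ by finite sets. For all $M,\de>0$ there is a finite $E$ such that $\mu(E)>M$ and $\mu(G)<\de$ for every $G\in\mc G$ contained in $E$.
\end{prop}
\begin{proof}
The submeasure $\varphi=\varphi_{\mc G,\mu}\leq\mu$ is continuous on $\Exh(\mu)$, and by Proposition \ref{values} it omits some value $\de'\in(0,\de)$ there. So $U=\{A\in\Exh(\mu)\colon\varphi(A)<\de'\}$ is a hereditary clopen neighbourhood of $\0$ in $\Exh(\mu)$. If no finite $E\in U$ had $\mu(E)>M$, then $\mu\leq M$ on $U$. This contradicts Lemma \ref{erdos} applied to $\mu$, $T=[\om]^{<\om}$, and $r=M+1$.
\end{proof}

The next theorem answers \cite[Problem 4.3]{BF}. It also shows that in Theorem \ref{main} the assumption that $\mc I$ is an $\mc F$-ideal cannot be weakened to non-pathology.

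\begin{thm}
There is a tall, zero-dimensional, non-pathological analytic P-ideal which is not of the form $\mc I_{\mc F,\tau}$ for any $\mc F$ and $\tau$.
\end{thm}
\begin{proof}
For $n\geq1$ let $\Delta_n=[2^n,2^{n+1})$, and let $\lam$ be the measure giving mass $2^{-n}$ to each point of $\Delta_n$. For $B\subseteq\om\setminus2$ put
\[\vartheta(B)=\sup_{n\geq1}n^3\lam(B\cap\Delta_n)\quad\text{and}\quad\lam'(B)=\sup_{n\geq1}\Big(1+\frac1n\Big)\lam(B\cap2^n).\]
Then $\lam\leq\lam'\leq2\lam$. (The factors $1+1/n$ are the usual device from polyhedral renormings.) We work on $\Omega=\{(i,j)\in\om\times\om\colon j\geq2^{i+1}\}$. For $A\subseteq\Omega$ write $A_i=\{j\colon(i,j)\in A\}$, and define
\[\varphi(A)=\sup_i\ \max\big\{\lam'(A_i),\ \min\{\vartheta(A_i),2^{-i}\}\big\},\qquad\mc I=\Exh(\varphi).\]
For a measure $\mu$ and $c>0$, the submeasure $\min\{\mu,c\}$ is the supremum of the measures $\min\{1,c/\mu(F)\}\,\mu(\cdot\cap F)$, where $F$ is finite and $\mu(F)>0$. So $\mc I$ is non-pathological. It is tall because the submeasures of singletons tend to $0$.

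\smallskip
We check that $\varphi(A)$ is rational for $A\in\mc I$; then $\mc I$ is zero-dimensional by Fact \ref{easy}(a). The terms of the supremum over $i$ tend to $0$, so this supremum is attained. Each $A_i$ belongs to $\Exh(\vartheta)$, so $\vartheta(A_i)$ is attained too, and $\lam(A_i\setminus2^n)=O(n^{-2})$. Consequently, if $A_i\neq\0$, the numbers $(1+1/n)\lam(A_i\cap2^n)$ eventually exceed their limit $\lam(A_i)$. Hence $\lam'(A_i)$ is attained as well. All these maxima are rational.

\smallskip
Suppose that $\mc I$ is an $\mc F$-ideal. By Theorem \ref{main}, $\mc I=\mc I_{\mc G,\tau}$ for a compact hereditary cover $\mc G$ of $\Omega$. Apply Proposition \ref{ptak} in each column. We get $A\subseteq\Omega$ such that every $A_i$ is finite, $\lam(A_i)>1$, and $\lam(B)<2^{-i}$ whenever $B\subseteq A_i$ and $\{i\}\times B\in\mc G$.

Clearly $A\notin\mc I=\mc I_{\mc G,\tau}$. So there are $\eps>0$ and pairwise disjoint $G_k\in\mc G$ such that $G_k\subseteq A$, $\tau(G_k)>\eps$, and $G_k$ misses the first $k$ columns. Then $\bigcup_kG_k\notin\mc I_{\mc G,\tau}$. On the other hand, heredity of $\mc G$ and the choice of $A$ give $\varphi(G_k)\leq2^{1-k}$. Hence $\bigcup_kG_k\in\mc I$, a contradiction.
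\end{proof}

\end{document}
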